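\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts,fullpage}
\providecommand{\gen}[1]{\langle#1\rangle}
\providecommand{\abs}[1]{\left|#1\right|}
\providecommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\providecommand{\F}{\mathbb{F}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\loss}{loss}

\title{Explicit square rank-metric codes\\ that are list decodable beyond radius one half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{hyperref}

\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\begin{document}
\begin{titlepage}
\maketitle
\thispagestyle{empty}
\begin{abstract}
For every finite field $\F_q$ and every even $n$, we give an explicit code of at least $q^{n/2-1}$ matrices of size $n\times n$ such that no ball of rank radius $0.504\,n$ contains more than five codewords. Over $\F_2$ the code is linear. Unique decoding stops at radius $n/2$, and to our knowledge this is the first explicit family of square codes of superpolynomial size with constant list size at a relative radius above $1/2$. More generally, for every $s\ge1$ we construct codes of $sn\times n$ matrices with list size $s+4$ at a relative radius above $s/(s+1)$, the point at which the known interpolation decoders stop. The proof is an inequality of sums-differences type, in the spirit of the arithmetic approach to the Kakeya problem. We also show that the subspace codes obtained by lifting our codes have exponentially large lists at the same radius, so lifting does not preserve list decodability. The rate of our codes is polynomially small, and our result is a bound on the list size: we do not give an efficient decoder.
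\end{abstract}
\end{titlepage}

\section{Introduction}
This paper is about the list decodability of \emph{rank-metric codes}. Such a code is a set $\mathcal C$ of matrices over $\F_q$, and the distance between two matrices is the rank of their difference. We consider matrices of size $sn\times n$ for an integer $s\ge1$, so that distances are at most $n$ and the rate is $R=\log_q\abs{\mathcal C}/(sn^2)$. The case of most interest to us is the square case $s=1$.
\smallskip

\noindent\textbf{Rank-metric codes and subspace codes.} K\"otter and Kschischang~\cite{KK} model errors in random linear network coding by a channel which takes a subspace, deletes some of its dimensions and inserts others. A rank-metric code gives a code for this channel by \emph{lifting}: each matrix is replaced by its graph~\cite{SKK}. Here $s$ is the ratio of the payload of a packet to its header. An error of rank $r$ in the matrix causes $r$ insertions and $r$ deletions in its graph.
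\smallskip

\noindent\textbf{The threshold $s/(s+1)$.} Guruswami, Narayanan and Wang~\cite{GNW} gave a list decoder for subspace codes that tolerates both insertions and deletions. Their \emph{linearized folded Reed--Solomon codes} have $q^k$ codewords of dimension $n$, where $k\le n$, and are decoded from $t$ insertions and $r$ deletions when $t<s(n-r-k+1)$. For rank errors, where $t=r$, the relative radius is therefore at most $s/(s+1)$. Later constructions improved the rate greatly, but as far as we know none has passed this radius, at any rate. For square matrices the threshold is $1/2$, and list decoding gains nothing over unique decoding.
\smallskip

\noindent\textbf{Random codes.} The threshold is not an information-theoretic limit. A random code of rate $(1-\rho)(1-\rho/s)-\varepsilon$ has lists of size $O(1/\varepsilon)$ at relative radius $\rho$, for every $\rho<1$~\cite{Ding}; see~\cite{GR} for linear codes. Guo, Xing, Yuan and Zhang~\cite{GXYZ} ask for explicit square codes that are list decodable beyond the unique decoding radius. One difficulty is that the rank metric has no Johnson bound~\cite{WZ}: a large minimum distance alone does not give small lists beyond half the distance.
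\smallskip

We first review the known constructions and then describe our results.

\subsection{Previous work}

Mahdavifar and Vardy~\cite{MV} list decoded folded versions of Gabidulin codes~\cite{Gab}. Guruswami and Xing~\cite{GX} reached relative radius $1-R-\varepsilon$ at constant rate $R$, with $s$ of order $1/\varepsilon^2$, and Guruswami, Wang and Xing~\cite{GWX} made this construction explicit. For fixed $s$, the codes of Xing and Yuan~\cite{XY} have a radius that tends to $s/(s+1)$ as the rate tends to zero. They point out that their method gives only unique decoding for square matrices. Liu, Xing and Yuan~\cite{LXY} decode beyond half the distance for some shapes between $2n\times n$ and $n\times n$. All of these decoders work by interpolation.

There are also results on list size that come without a decoder. Gabidulin codes with random evaluation points have small lists up to radius $1-R-\varepsilon$ when $s$ is large~\cite{GXYZ}; Yuan and Zhu~\cite{YZ} recently proved this over every base field with $s=O(1/\varepsilon^2)$. In the other direction, Raviv and Wachter-Zeh~\cite{RWZ} found Gabidulin codes with exponential lists just beyond half the distance. For his diagonal codes over large fields, Roth~\cite{Roth} bounds the list size at every radius below the minimum distance. His bound is independent of $q$ but depends on $n$. Finally, the $q$ scalar matrices $\lambda I$ form a square code with lists of size at most $1/(1-\rho)$, because eigenspaces are independent. The size of this code does not grow with $n$.

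\subsection{Our contributions}

Let $n=2m$ and $K=\F_{q^m}$. Our square code consists of the matrices
\begin{equation}\label{eq:code}
X(\tau)=\begin{pmatrix}\tau&\tau^4\\0&\tau^2\end{pmatrix},\qquad \tau\in S,
\end{equation}
viewed as $\F_q$-linear maps on $K^2$, where $S\subseteq K$ is a set of elements with distinct squares. We call the entry $\tau^4$ the \emph{link}. Our main result is that a ball of radius less than $(\frac12+\frac1{244})n$ contains at most five codewords (Theorem~\ref{thm:square}). The code has minimum distance $n$, and $q^{n/2}$ codewords when $q$ is even. For every $s$, a code of the same kind has list size $s+4$ at relative radius
\[\frac{s}{s+1}+\frac{1}{62\,s(s+1)^2}\]
(Theorem~\ref{thm:general}). We have not tried to optimize the constants.

Here is the idea for $s=1$. Suppose that a matrix $Y$ is within distance slightly more than $n/2$ of several codewords. The kernels of the differences $Y-X(\tau_i)$ are pairwise disjoint and have dimension close to $n/2$. For this reason each one is carried almost onto each other one by certain maps built from the codewords. Composing these maps, we find that each kernel is almost invariant under a family of triangular matrices, whose diagonal entries are cross-ratios of the $\tau_i$ or of their squares. Since $K$ is commutative, the commutator of two such matrices has zero diagonal. Its remaining entry comes from the link, and from it we extract an \emph{affine} ratio $(\tau_4-\tau_2)/(\tau_5-\tau_2)$. Almost invariance under this ratio forces two of the kernels to overlap, which is impossible.

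Our last result (Theorem~\ref{thm:lift}) is that the lifts of these codes have exponentially large lists at every relative radius above $s/(s+1)$. The authors of~\cite{GNW} note that they know of no list decoding counterpart to the results of~\cite{SKK}. The theorem shows that the most direct counterpart is false.

\subsection{Comparison with previous work}

Our codes have $q^{\Theta(n)}$ codewords, as do those of~\cite{GNW}, and a larger radius than the interpolation-based constructions above. They fall short in two respects. Their rate is $\Theta(1/(sn))$, whereas~\cite{GX,GWX,XY} reach constant rate, and we have no efficient algorithm that finds the list. Thus we answer the question of~\cite{GXYZ} only for polynomially small rate. It remains open at constant rate.

The method is modeled on the sums-differences inequalities of Bourgain~\cite{Bou} and of Katz and Tao~\cite{KT}. These bound one projection of a set of pairs $(u,y)$ in terms of several other projections $y-\lambda u$. In our setting the set is the graph of $Y$, the slopes $\lambda$ are the codewords, and radius $1/2$ corresponds to the trivial exponent $2$. Matrix slopes were considered in the Kakeya setting by Wisewell~\cite{Wis}. The classical inequalities use special algebraic relations among the slopes. For a bounded number of rational slopes, the gain tends to zero as the simplest such relation becomes more complicated~\cite{Tao,Li}. For a code we need a fixed gain for \emph{every} choice of a few codewords, and the purpose of the link is to supply a short relation for every choice. Our proofs use no results from these papers.

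\section{Preliminaries}

Throughout, $n=2m$, $K=\F_{q^m}$, and $\theta$ is a generator of $K$ over $\F_q$. Subspaces, dimensions and ranks are over $\F_q$, also when the ambient space is a power of $K$. We identify an element of $K$ with the map that multiplies by it.

\subsection{List decodability and lifting}

We regard an $sn\times n$ matrix as an $\F_q$-linear map $X\colon K^2\to K^{2s}$.

\begin{defn}[List decodability]
A code $\mathcal C$ is \emph{list decodable from $r$ rank errors with list size $L$} if, for every $\F_q$-linear map $Y\colon K^2\to K^{2s}$, at most $L$ codewords $X$ satisfy $\rank(Y-X)\le r$.
\end{defn}

The \emph{lift} of $X$ is its graph $\{(u,Xu): u\in K^2\}$, a subspace of dimension $n$. We call $u$ the \emph{header} and $Xu$ the \emph{payload}. The lifts of $X$ and $Y$ meet in dimension $n-\rank(Y-X)$. On the operator channel of~\cite{KK}, a received subspace $T$ differs from a transmitted subspace $V$ by $\dim T-\dim(T\cap V)$ \emph{insertions} and $\dim V-\dim(T\cap V)$ \emph{deletions}.

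\subsection{The loss of a linear map}

We will need to say that a map carries most of one subspace into another.

\begin{defn}[Loss]
Let $\varphi\colon A\to B$ be $\F_q$-linear, and let $U\subseteq A$ and $U'\subseteq B$ be subspaces. Then $\loss(\varphi;U,U')$ is the rank of the induced map $U\to B/U'$. Equivalently,
\[\loss(\varphi;U,U')=\dim U-\dim\{u\in U:\varphi(u)\in U'\}.\]
\end{defn}

\begin{lemma}\label{lem:loss}
The loss has the following properties.
\begin{itemize}
\itemsep=0ex
\item[(a)] $\loss(\varphi-\psi;U,U')\le\loss(\varphi;U,U')+\loss(\psi;U,U')$.
\item[(b)] $\loss(\psi\varphi;U,U'')\le\loss(\varphi;U,U')+\loss(\psi;U',U'')$.
\item[(c)] If $\varphi$ is bijective, then $\loss(\varphi^{-1};U',U)=\loss(\varphi;U,U')+\dim U'-\dim U$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) is the subadditivity of rank. For (b), write $\varphi(U)\subseteq U'+E$ with $\dim E=\loss(\varphi;U,U')$. Then $\psi\varphi(U)\subseteq\psi(U')+\psi(E)$, and the claim follows on reducing modulo $U''$. In (c), the two losses are $\dim U'-d$ and $\dim U-d$, where $d=\dim(\varphi(U)\cap U')$.
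\end{proof}

A subspace $U\subseteq K^2$ determines two subspaces of $K$,
\[P(U)=\{x:(x,0)\in U\},\qquad Q(U)=\{y:(x,y)\in U\text{ for some }x\},\]
with $\dim P(U)+\dim Q(U)=\dim U$.

\begin{lemma}\label{lem:tri}
Let $U,U'\subseteq K^2$ be subspaces and let $M=\left(\begin{smallmatrix}a&b\\0&c\end{smallmatrix}\right)$ with $a,b,c\in K$. Then
\[\loss\bigl(a;P(U),P(U')\bigr)+\loss\bigl(c;Q(U),Q(U')\bigr)\le\loss(M;U,U').\]
If $a=c=0$, then $\loss\bigl(b;Q(U),P(U')\bigr)=\loss(M;U,U')$.
\end{lemma}
\begin{proof}
Let $U_*=\{u\in U:Mu\in U'\}$. Then $aP(U_*)\subseteq P(U')$ and $cQ(U_*)\subseteq Q(U')$. So the left side of the inequality is at most
\[\dim P(U)-\dim P(U_*)+\dim Q(U)-\dim Q(U_*)=\dim U-\dim U_*.\]
If $a=c=0$, then $M(U)=bQ(U)\times\{0\}$, and a vector $(x,0)$ lies in $U'$ exactly when $x\in P(U')$.
\end{proof}

\section{Linked codes and their list size}\label{sec:square}

\subsection{Code definition}

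If $q$ is even, let $S=K$. If $q$ is odd, let
\[S=\{1+c_1\theta+\dots+c_{m-1}\theta^{m-1}: c_i\in\F_q\}.\]
In the odd case no two elements of $S$ sum to zero. So in both cases distinct elements of $S$ have distinct squares, and $\abs S\ge q^{m-1}$.

\begin{defn}[Square linked code]
The code $\mathcal C_1$ consists of the maps $X(\tau)\colon K^2\to K^2$ of~\eqref{eq:code}, for $\tau\in S$.
\end{defn}

The difference of two codewords is triangular with nonzero diagonal, so the minimum distance is $n$.

\begin{rmk}
Encoding takes two squarings in $K$. For fixed $q$, a representation of $K$ can be found deterministically in time polynomial in $m$~\cite{Shoup}. In characteristic $2$ the map $\tau\mapsto X(\tau)$ is additive. In particular, for $q=2$ the code is linear of dimension $n/2$.
\end{rmk}

\subsection{An inequality for six codewords}\label{sec:six}

In this subsection we fix the following data.
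\begin{itemize}
\itemsep=0ex
\item Elements $\tau_0,\dots,\tau_5\in K$ with distinct squares.
\item Subspaces $U_0,\dots,U_5\subseteq K^2$, all of dimension $k$.
\item A subspace $T\subseteq K^2\times K^2$ of dimension at most $2k+e$ that contains each of the spaces
\[\Gamma_i=\{(u,X(\tau_i)u):u\in U_i\}.\]
\end{itemize}
We do not assume that $T$ is a graph, which will be useful in Section~\ref{sec:general}. Write $P_i=P(U_i)$ and $Q_i=Q(U_i)$. For $l\ne i$, let $\Delta_{li}=X(\tau_l)-X(\tau_i)$. This matrix is invertible.

\begin{lemma}\label{lem:transport}
For distinct $i,j,l$, we have $\loss(\Delta_{li}^{-1}\Delta_{lj};U_j,U_i)\le e$.
\end{lemma}
\begin{proof}
Since $\Delta_{ij}$ is invertible, $\Gamma_i\cap\Gamma_j=0$. So $\Gamma_i\oplus\Gamma_j$ has codimension at most $e$ in $T$, and it meets $\Gamma_l$ in dimension at least $k-e$. A vector in this intersection has the form
\[(u_i,X(\tau_i)u_i)+(u_j,X(\tau_j)u_j)\]
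for unique $u_i\in U_i$ and $u_j\in U_j$. As it lies in $\Gamma_l$, its payload equals $X(\tau_l)(u_i+u_j)$. This says that $u_i=-\Delta_{li}^{-1}\Delta_{lj}u_j$. In particular $u_j$ determines the vector, so the $u_j$ that arise form a subspace of $U_j$ of dimension at least $k-e$. The map $\Delta_{li}^{-1}\Delta_{lj}$ sends this subspace into $U_i$.
\end{proof}

For $l\in\{2,3,4,5\}$, define $a_l,b_l,c_l\in K$ by
\[M_l=\Delta_{l0}^{-1}\Delta_{l1}=\begin{pmatrix}a_l&b_l\\0&c_l\end{pmatrix}.\]
For $l\in\{4,5\}$, put
\[N_l=M_2M_3^{-1}M_l-M_lM_3^{-1}M_2,\qquad w_l=\frac{a_l}{a_3}-\frac{c_l}{c_3}.\]
The next lemma is the only place where we use the particular entries of $X(\tau)$ off the first diagonal position. It is a short computation, given in Appendix~\ref{app:computation}.

\begin{lemma}\label{lem:commutator}
The elements $w_4$ and $w_5$ are nonzero, and there is a nonzero $\zeta\in K$ such that, for both $l=4$ and $l=5$,
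\[N_l=\begin{pmatrix}0&\nu_l\\0&0\end{pmatrix}\qquad\text{with}\qquad\nu_l=\zeta\,w_l\,(\tau_l-\tau_2).\]
\end{lemma}

We can now show that $P_4$ and $P_5$ nearly coincide when $e$ is small and $P_0$ is not much larger than $Q_1$.

\begin{lemma}\label{lem:six}
We have
\[\dim P_4-\dim(P_4\cap P_5)\le 30e+\dim P_0+\dim P_1-k.\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:transport} and Lemma~\ref{lem:loss}(c), each $M_l$ has loss at most $e$ from $U_1$ to $U_0$, and each $M_l^{-1}$ has loss at most $e$ from $U_0$ to $U_1$. Parts (a) and (b) of Lemma~\ref{lem:loss} give $\loss(N_l;U_1,U_0)\le6e$. By Lemma~\ref{lem:tri},
\begin{equation}\label{eq:nu}
\loss(\nu_l;Q_1,P_0)\le6e\qquad(l=4,5).
\end{equation}

Let $\mu_4=\nu_4w_5$ and $\mu_5=\nu_5w_4$. Since $K$ is commutative,
\[\mu_4=a_5\,a_3^{-1}\,\nu_4-\nu_4\,c_3^{-1}\,c_5.\]
Read the first product as a map $Q_1\to P_0\to P_1\to P_0$, and the second as a map $Q_1\to Q_0\to Q_1\to P_0$. Lemma~\ref{lem:tri}, applied to $M_5$ and to $M_3^{-1}$, gives
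\begin{align*}
\loss(a_5;P_1,P_0)+\loss(c_5;Q_1,Q_0)&\le e,\\
\loss(a_3^{-1};P_0,P_1)+\loss(c_3^{-1};Q_0,Q_1)&\le e.
\end{align*}
Together with~\eqref{eq:nu}, this shows that $\loss(\mu_4;Q_1,P_0)\le14e$. In the same way, $\loss(\mu_5;Q_1,P_0)\le14e$. By Lemma~\ref{lem:commutator}, $\mu_4$ and $\mu_5$ are nonzero and
\begin{equation}\label{eq:affine}
\frac{\mu_5}{\mu_4}=\frac{\tau_2-\tau_5}{\tau_2-\tau_4}.
\end{equation}

Now consider the following four multiplications:
\begin{align*}
\loss\Bigl(\frac{\tau_2-\tau_4}{\tau_2-\tau_0};P_4,P_0\Bigr)&\le e,&
\loss(\mu_4^{-1};P_0,Q_1)&\le14e+\dim P_0-\dim Q_1,\\
\loss(\mu_5;Q_1,P_0)&\le14e,&
\loss\Bigl(\frac{\tau_2-\tau_0}{\tau_2-\tau_5};P_0,P_5\Bigr)&\le e.
\end{align*}
The first and the last bound come from Lemmas~\ref{lem:transport} and~\ref{lem:tri}, applied to $\Delta_{20}^{-1}\Delta_{24}$ and to $\Delta_{25}^{-1}\Delta_{20}$. The second uses Lemma~\ref{lem:loss}(c). By~\eqref{eq:affine}, the product of the four multipliers is $1$. Therefore
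\[\loss(1;P_4,P_5)\le30e+\dim P_0-\dim Q_1.\]
The left side is $\dim P_4-\dim(P_4\cap P_5)$, and $\dim Q_1=k-\dim P_1$.
\end{proof}

\subsection{The list size}

When $T$ is the graph of a received matrix, the spaces $P_i$ are pairwise disjoint. Combining this with Lemma~\ref{lem:six} gives our main result.

\begin{thm}[Main]\label{thm:square}
For every prime power $q$ and every even $n$, the code $\mathcal C_1\subseteq\F_q^{n\times n}$ has at least $q^{n/2-1}$ codewords and minimum distance $n$. It is list decodable from $r$ rank errors with list size $5$ whenever
\[r<\Bigl(\frac12+\frac1{244}\Bigr)n.\]
In particular, this holds for all $r\le0.504\,n$.
\end{thm}
\begin{proof}
Suppose that $\rank(Y-X(\tau_i))\le r$ for six distinct $\tau_0,\dots,\tau_5\in S$. Put $k=n-r$ and $e=n-2k$. Let $U_i$ be a subspace of $\ker(Y-X(\tau_i))$ of dimension $k$, and let $T$ be the graph of $Y$. Then $\dim T=2k+e$, and we are in the setting of Section~\ref{sec:six}.

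A vector in $U_i\cap U_j$ is killed by $\Delta_{ij}$. Hence $U_i\cap U_j=0$, and so $P_i\cap P_j=0$, for $i\ne j$. Number the codewords so that $P_4$ has the largest dimension among the $P_i$. Then $\dim P_0\le\dim P_4$. Also $\dim P_1\le m/2$, because $P_1$ and $P_4$ are disjoint subspaces of $K$. Lemma~\ref{lem:six} now gives
\[k\le30e+\dim P_0+\dim P_1-\dim P_4\le30e+\frac n4.\]
Substituting $k=(n-e)/2$, we get $e\ge n/122$. Since $e=2r-n$, this means that $r\ge n/2+n/244$.
\end{proof}

\begin{rmk}
For odd $n$, use the code for $n-1$ and add a zero row and a zero column. Deleting a row and a column does not increase rank, so the list size is at most $5$ for $r\le0.504\,(n-1)$.
\end{rmk}

\section{Longer payloads}\label{sec:general}

We now pass the threshold $s/(s+1)$ for every $s$. The plan is to factor out $s-1$ of the codewords in a list. What remains turns out to be exactly the square code.

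Let $p(\tau)=(1,\tau,\dots,\tau^s)\in K^{s+1}$ and $\omega=(0,\dots,0,1)\in K^{s+1}$. For $u=(u_1,u_2)\in K^2$, set
\[v_\tau(u)=\bigl(u_1\,p(\tau)+u_2\,\tau^{2s+2}\,\omega,\ \ u_2\,p(\tau^2)\bigr)\in K^{s+1}\times K^{s+1}.\]
In $K^{s+1}\times K^{s+1}$ we take the first coordinates of the two halves as the header, and the other $2s$ coordinates as the payload. The header of $v_\tau(u)$ is $u$.

\begin{defn}[Linked code]
Let $X_s(\tau)\colon K^2\to K^{2s}$ send $u$ to the payload of $v_\tau(u)$. The code $\mathcal C_s$ consists of the maps $X_s(\tau)$ for $\tau\in S$. We write $V_\tau=v_\tau(K^2)$ for the lift of $X_s(\tau)$.
\end{defn}

For $s=1$ this is the code of Section~\ref{sec:square}.

\begin{lemma}\label{lem:indep}
For any $s+1$ distinct elements $\tau_i\in S$, the sum of the spaces $V_{\tau_i}$ is direct. In particular, $\mathcal C_s$ has minimum distance $n$.
\end{lemma}
\begin{proof}
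Suppose that $\sum_iv_{\tau_i}(x_i,y_i)=0$. The vectors $p(\tau_i^2)$ are linearly independent over $K$, so the second half shows that all $y_i$ are zero. The vectors $p(\tau_i)$ are also independent, so the first half then shows that all $x_i$ are zero. The same argument applies to two elements of $S$, and so distinct lifts meet trivially.
\end{proof}

\begin{lemma}\label{lem:project}
Let $B\subseteq K$ have $s-1$ elements, and put
\[f(Z)=\prod_{\beta\in B}(Z-\beta),\qquad g(Z)=\prod_{\beta\in B}(Z-\beta^2).\]
There is a $K$-linear map $\Phi\colon K^{s+1}\times K^{s+1}\to K^2\times K^2$ such that, for all $\tau\in K$ and $u\in K^2$,
\[\Phi(v_\tau(u))=(u',X(\tau)u'),\qquad\text{where}\quad u'=\bigl(f(\tau)\,u_1,\ g(\tau^2)\,u_2\bigr).\]
In particular, $\Phi$ vanishes on $V_\beta$ for $\beta\in B$.
\end{lemma}
\begin{proof}
For $x=(x_0,\dots,x_s)\in K^{s+1}$ and a polynomial $h=\sum_{j\le s}h_jZ^j$, write $\gen{x,h}=\sum_jx_jh_j$. Then $\gen{p(\tau),h}=h(\tau)$ and $\gen{\omega,h}=h_s$. The polynomial $G=Z^{s+1}-Z^2g$ has degree at most $s$, since $g$ is monic of degree $s-1$. Define
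\[\Phi(x,y)=\Bigl(\bigl(\gen{x,f},\ \gen{y,g}\bigr),\ \bigl(\gen{x,Zf}-\gen{y,G},\ \gen{y,Zg}\bigr)\Bigr).\]
Take $(x,y)=v_\tau(u)$. Since $f$ is monic of degree $s-1$, we have $\gen{\omega,f}=0$ and $\gen{\omega,Zf}=1$. So the first pair is $u'=(u_1',u_2')$, and the last coordinate is $\tau^2u_2'$. The third coordinate is
\[\tau f(\tau)u_1+\tau^{2s+2}u_2-G(\tau^2)u_2=\tau u_1'+\tau^4u_2'.\qedhere\]
\end{proof}

\begin{thm}\label{thm:general}
For every prime power $q$, every even $n$ and every $s\ge1$, the code $\mathcal C_s\subseteq\F_q^{sn\times n}$ has at least $q^{n/2-1}$ codewords. It is list decodable from $r$ rank errors with list size $s+4$ whenever
\begin{equation}\label{eq:radius}
r\le\Bigl(\frac s{s+1}+\frac1{62\,s(s+1)^2}\Bigr)n.
\end{equation}
\end{thm}
\begin{proof}
Suppose that $\rank(Y-X_s(\tau_i))\le r$ for distinct $\tau_0,\dots,\tau_{s+4}\in S$, and let $T$ be the graph of $Y$. Then $\dim T=n$, and
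\begin{equation}\label{eq:graph}
\text{a vector of $T$ with zero header is zero.}
\end{equation}
Put $k=n-r$ and $e=n-(s+1)k$. Choose subspaces $U_i\subseteq\ker(Y-X_s(\tau_i))$ of dimension $k$, so that $v_{\tau_i}(U_i)\subseteq T$. Lemma~\ref{lem:indep} gives $e\ge0$. Let $P_i=P(U_i)$, and number the codewords so that $P_0$ and $P_1$ have the two smallest dimensions. Put
\[y=\dim P_0+\dim P_1-k.\]

\emph{Step 1: an upper bound on $y$.} Let $J$ be a set of $s+1$ indices that contains $0$ and $1$. For $z_i\in P_i$, the vector $\bigl(\sum_{i\in J}z_i\,p(\tau_i),\,0\bigr)$ lies in $T$ and has header $(\sum_iz_i,0)$. If $\sum_iz_i=0$, the vector is zero by~\eqref{eq:graph}, and then all $z_i$ are zero. So the sum of the $P_i$ with $i\in J$ is direct, and their dimensions add up to at most $m$. Since $P_0$ and $P_1$ are the smallest,
\begin{equation}\label{eq:y}
y\le\frac{2m}{s+1}-k=\frac e{s+1}.
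\end{equation}

\emph{Step 2: rescaled spaces with no common vector.} Let $I=\{4,\dots,s+4\}$, a set of $s+1$ indices. For $i\in I$, put
\[d_i=\prod_{j\in I\setminus\{i\}}(\tau_i-\tau_j),\qquad R_i=d_iP_i.\]
By Lagrange interpolation, $\sum_{i\in I}p(\tau_i)/d_i=\omega$. If $z$ lies in every $R_i$, then $z/d_i\in P_i$ for every $i\in I$, and so $(z\omega,0)\in T$. This vector has zero header, so $z=0$. Thus
\begin{equation}\label{eq:empty}
\bigcap_{i\in I}R_i=0.
\end{equation}

\emph{Step 3: the rescaled spaces nearly coincide.} Fix $j\in I\setminus\{4\}$, and apply Lemma~\ref{lem:project} with $B=\{\tau_i:i\in I\setminus\{4,j\}\}$. The map $\Phi$ kills the spaces $v_{\tau_i}(U_i)$ with $\tau_i\in B$. They lie in $T$ and their sum is direct, so
\[\dim\Phi(T)\le n-(s-1)k=2k+e.\]
For $i\in\{0,1,2,3,4,j\}$, the elements $f(\tau_i)$ and $g(\tau_i^2)$ are nonzero. Let $U_i'$ be the image of $U_i$ under the diagonal matrix with these two entries. Then $\dim U_i'=k$ and $P(U_i')=f(\tau_i)P_i$, and $\Phi(T)$ contains the graph of $X(\tau_i)$ over $U_i'$. Lemma~\ref{lem:six}, with $j$ in the role of the index $5$, gives
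\[\dim P_4-\dim\bigl(f(\tau_4)P_4\cap f(\tau_j)P_j\bigr)\le30e+y.\]
We have $d_4=(\tau_4-\tau_j)f(\tau_4)$ and $d_j=-(\tau_4-\tau_j)f(\tau_j)$. Multiplying both spaces by $\tau_4-\tau_j$, we see that $R_4\cap R_j$ has codimension at most $30e+y$ in $R_4$.

\emph{Step 4: conclusion.} There are $s$ choices of $j$, so~\eqref{eq:empty} gives $\dim P_4\le s(30e+y)$. By our numbering, $\dim P_4\ge(k+y)/2$. Using~\eqref{eq:y}, we obtain
\[k\le60se+(2s-1)y\le60se+\frac{2s-1}{s+1}\,e.\]
Hence $n=(s+1)k+e\le(60s^2+62s)\,e$. On the other hand, \eqref{eq:radius} says that $e=(s+1)r-sn$ is at most $n/(62s^2+62s)$. This is a contradiction.
\end{proof}

\section{Lifting does not preserve list decodability}

On the operator channel, the received subspace need not satisfy~\eqref{eq:graph}. For unique decoding this makes no difference: the lift of a code of minimum distance $d$ corrects $r$ insertions together with $r$ deletions whenever $r<d/2$~\cite{SKK}. We show that for list decoding it makes a large difference.

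\begin{thm}\label{thm:lift}
Let $s\ge1$, $0<\varepsilon<1/(s+1)$, and let $n\ge2/\varepsilon$ be even. There is a subspace $T$ of dimension $n$ such that at least $q^{\floor{(\varepsilon n-2)/(4s+4)}}$ of the lifts $V_\tau$, $\tau\in S$, differ from $T$ by at most $r$ insertions and $r$ deletions, where $r=\bigl(\frac s{s+1}+\varepsilon\bigr)n$.
\end{thm}
\begin{proof}
Let $A_j$ be the span of $1,\theta,\dots,\theta^{j-1}$. Put $h=\floor{m/(s+1)}$ and $d=\floor{(\varepsilon n-2)/(4s+4)}$. Then $(2s+2)d\le\varepsilon m-1\le h$. The space $(A_h)^{2s+2}$ has dimension at most $n$; let $T$ be any subspace of dimension $n$ that contains it.

The set $S$ contains the $q^d$ elements $\tau=1+c_1\theta+\dots+c_d\theta^d$ with $c_i\in\F_q$. For such a $\tau$, and for $u_1,u_2\in A_{h-(2s+2)d}$, every coordinate of $v_\tau(u)$ is a polynomial in $\theta$ of degree less than $h$. Therefore
\[\dim(T\cap V_\tau)\ge2h-(4s+4)d\ge\frac n{s+1}-2-(\varepsilon n-2)=n-r.\]
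Since $T$ and $V_\tau$ both have dimension $n$, the theorem follows.
\end{proof}

\begin{rmk}
Take $\varepsilon=1/(62s(s+1)^2)$. At this radius the code $\mathcal C_s$ has lists of size at most $s+4$, while its lift has lists of size $q^{\Omega(n)}$ for fixed $s$. So no argument that applies to every received subspace of dimension $n$ can prove Theorem~\ref{thm:square} or Theorem~\ref{thm:general}. The interpolation argument of~\cite{GNW} is of this kind.
\end{rmk}

\section{Open questions}

The following problems seem to us the most important ones left open.
\begin{itemize}
\itemsep=0ex
\item Are there explicit square codes of constant rate that are list decodable beyond the unique decoding radius? Our proof needs the diagonal entries of the codewords to commute, and this is what limits the size to $q^{O(n)}$.
\item Can $\mathcal C_1$, or any square code of exponential size, be list decoded in polynomial time from $(1/2+c)n$ errors for a constant $c>0$?
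\item Can explicit square codes of exponential size reach relative radius $1-\varepsilon$ with constant list size?
\item Is there an explicit subspace code of exponential size, with codewords of half the ambient dimension, that has constant list size when more than half of the dimensions are replaced?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Bou}
J.~Bourgain.
\newblock On the dimension of {K}akeya sets and related maximal inequalities.
\newblock {\em Geometric and Functional Analysis}, 9(2):256--282, 1999.

\bibitem{Ding}
Y.~Ding.
\newblock On list-decodability of random rank metric codes and subspace codes.
\newblock {\em IEEE Transactions on Information Theory}, 61(1):51--59, 2015.

\bibitem{Gab}
E.~M. Gabidulin.
\newblock Theory of codes with maximum rank distance.
\newblock {\em Problemy Peredachi Informatsii}, 21(1):3--16, 1985.

\bibitem{GXYZ}
Z.~Guo, C.~Xing, C.~Yuan, and Z.~Zhang.
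\newblock Random {G}abidulin codes achieve list decoding capacity in the rank metric.
\newblock In {\em Proceedings of FOCS}, 2024. arXiv:2404.13230.

\bibitem{GNW}
V.~Guruswami, S.~Narayanan, and C.~Wang.
\newblock List decoding subspace codes from insertions and deletions.
\newblock In {\em Proceedings of ITCS}, 2012. arXiv:1202.0535.

\bibitem{GR}
V.~Guruswami and N.~Resch.
\newblock On the list-decodability of random linear rank-metric codes.
\newblock In {\em Proceedings of ISIT}, 2018. arXiv:1710.11516.

\bibitem{GWX}
V.~Guruswami, C.~Wang, and C.~Xing.
\newblock Explicit list-decodable rank-metric and subspace codes via subspace designs.
\newblock {\em IEEE Transactions on Information Theory}, 62(5):2707--2718, 2016.

\bibitem{GX}
V.~Guruswami and C.~Xing.
\newblock List decoding {R}eed--{S}olomon, algebraic-geometric, and {G}abidulin subcodes up to the {S}ingleton bound.
\newblock In {\em Proceedings of STOC}, 2013.

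\bibitem{KT}
N.~H. Katz and T.~Tao.
\newblock Bounds on arithmetic projections, and applications to the {K}akeya conjecture.
\newblock {\em Mathematical Research Letters}, 6:625--630, 1999.

\bibitem{KK}
R.~K\"otter and F.~R. Kschischang.
\newblock Coding for errors and erasures in random network coding.
\newblock {\em IEEE Transactions on Information Theory}, 54(8):3579--3591, 2008.

\bibitem{Li}
E.~Li.
\newblock A proof of {T}ao's conjecture on sum-difference exponents and rational complexity.
\newblock arXiv:2612.38451, 2026.

\bibitem{LXY}
S.~Liu, C.~Xing, and C.~Yuan.
\newblock List decoding of rank-metric codes with row-to-column ratio bigger than $1/2$.
\newblock In {\em Proceedings of ICALP}, article 89, 2023.

\bibitem{MV}
H.~Mahdavifar and A.~Vardy.
\newblock List-decoding of subspace codes and rank-metric codes up to {S}ingleton bound.
\newblock In {\em Proceedings of ISIT}, 2012. arXiv:1202.0866.

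\bibitem{RWZ}
N.~Raviv and A.~Wachter-Zeh.
\newblock Some {G}abidulin codes cannot be list decoded efficiently at any radius.
\newblock {\em IEEE Transactions on Information Theory}, 62(4):1605--1615, 2016.

\bibitem{Roth}
R.~M. Roth.
\newblock On decoding rank-metric codes over large fields.
\newblock {\em IEEE Transactions on Information Theory}, 64(2), 2018.

\bibitem{Shoup}
V.~Shoup.
\newblock New algorithms for finding irreducible polynomials over finite fields.
\newblock {\em Mathematics of Computation}, 54:435--447, 1990.

\bibitem{SKK}
D.~Silva, F.~R. Kschischang, and R.~K\"otter.
\newblock A rank-metric approach to error control in random network coding.
\newblock {\em IEEE Transactions on Information Theory}, 54(9):3951--3967, 2008.

\bibitem{Tao}
T.~Tao.
\newblock Sum-difference exponents for boundedly many slopes, and rational complexity.
\newblock arXiv:2511.15135, 2025.

\bibitem{WZ}
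A.~Wachter-Zeh.
\newblock Bounds on list decoding of rank-metric codes.
\newblock {\em IEEE Transactions on Information Theory}, 59(11):7268--7277, 2013.

\bibitem{Wis}
L.~Wisewell.
\newblock Kakeya sets of curves.
\newblock {\em Geometric and Functional Analysis}, 15, 2005. arXiv:math/0502102.

\bibitem{XY}
C.~Xing and C.~Yuan.
\newblock A new class of rank-metric codes and their list decoding beyond the unique decoding radius.
\newblock {\em IEEE Transactions on Information Theory}, 64(5), 2018. arXiv:1509.07337.

\bibitem{YZ}
C.~Yuan and R.~Zhu.
\newblock Random {G}abidulin codes achieve list decoding capacity over arbitrary base fields.
\newblock arXiv:2612.01276, 2026.

\end{thebibliography}

\appendix
\section{Proof of Lemma \ref{lem:commutator}}\label{app:computation}

We restate the lemma.

\medskip
\noindent{\bf Lemma \ref{lem:commutator}.} {\it The elements $w_4$ and $w_5$ are nonzero, and there is a nonzero $\zeta\in K$ such that, for both $l=4$ and $l=5$, the matrix $N_l$ has zero diagonal and upper right entry $\nu_l=\zeta\,w_l\,(\tau_l-\tau_2)$.}

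\begin{proof}
We have the factorization
\[\Delta_{li}=\begin{pmatrix}1&\tau_l^2+\tau_i^2\\0&1\end{pmatrix}\begin{pmatrix}\tau_l-\tau_i&0\\0&\tau_l^2-\tau_i^2\end{pmatrix}.\]
Put $\kappa=\tau_1^2-\tau_0^2$ and, for $2\le l\le5$, $\gamma_l=(\tau_l-\tau_1)/(\tau_l^2-\tau_0^2)$. These are nonzero, because the $\tau_i$ have distinct squares. The entries of $M_l=\Delta_{l0}^{-1}\Delta_{l1}$ are
\begin{align*}
a_l&=\frac{\tau_l-\tau_1}{\tau_l-\tau_0}=\gamma_l(\tau_l+\tau_0),\qquad
c_l=\frac{\tau_l^2-\tau_1^2}{\tau_l^2-\tau_0^2}=\gamma_l(\tau_l+\tau_1),\\
b_l&=\kappa\,\frac{\tau_l^2-\tau_1^2}{\tau_l-\tau_0}=\kappa\gamma_l(\tau_l+\tau_0)(\tau_l+\tau_1).
\end{align*}
For $l\in\{4,5\}$, it follows that
\begin{equation}\label{eq:w}
a_3c_3\,w_l=a_lc_3-a_3c_l=\gamma_3\gamma_l(\tau_1-\tau_0)(\tau_l-\tau_3)\ne0.
\end{equation}

The matrices $M_2M_3^{-1}M_l$ and $M_lM_3^{-1}M_2$ have the same diagonal, so $N_l$ has zero diagonal. The upper right entry of $M_2M_3^{-1}M_l$ is
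\[\frac{a_2c_3b_l-a_2b_3c_l+a_3b_2c_l}{a_3c_3}.\]
Subtracting the same expression with $2$ and $l$ exchanged gives
\[a_3c_3\,\nu_l=\det\begin{pmatrix}a_2&c_2&b_2\\a_3&c_3&b_3\\a_l&c_l&b_l\end{pmatrix}.\]
Take the factor $\gamma_i$ out of the row with index $i$, and the factor $\kappa$ out of the last column. The rows become $\bigl(\tau_i+\tau_0,\ \tau_i+\tau_1,\ (\tau_i+\tau_0)(\tau_i+\tau_1)\bigr)$. Subtracting the first column from the second and taking out the factor $\tau_1-\tau_0$ makes the second column all ones. Further column operations then leave the rows $(\tau_i,1,\tau_i^2)$, a Vandermonde matrix with two columns exchanged. Hence
\[a_3c_3\,\nu_l=-\kappa\gamma_2\gamma_3\gamma_l(\tau_1-\tau_0)(\tau_3-\tau_2)(\tau_l-\tau_2)(\tau_l-\tau_3).\]
Comparing with~\eqref{eq:w}, we find that $\nu_l=\zeta\,w_l\,(\tau_l-\tau_2)$ with $\zeta=\kappa\gamma_2(\tau_2-\tau_3)$, which is nonzero and does not depend on $l$.
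\end{proof}

\end{document}
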